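\documentclass[reqno,10pt,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ol}{\overline}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dom}{dom}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Spectrum and Growth for Schr\"odinger Operators]{Spectral Bound
versus Growth Bound for Non-Self-Adjoint Schr\"odinger Operators with
Bounded Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For complex-valued $V\in L^\infty(\R)$ with $\Im V$ confined to a given
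interval, we find all possible pairs formed by the spectral bound of
$H=-d^2/dx^2+V$ and the growth bound of $e^{-itH}$. The two need not agree:
one can have $|\Im V|\le1$, $\sigma(H)=[0,\infty)$, and
$\|e^{-itH}\|\ge e^{2t/\pi}$ for $t\ge0$, and the constant $2/\pi$ is optimal.
They do agree if $\Im V$ is uniformly continuous.

We also show that in $\R^d$, $d\ge2$, the spectrum fails to determine the
growth even if all derivatives of $V$ are bounded.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

This paper concerns the operator $H$ in $L^2(\R^d)$ given by
\begin{equation}\label{1.1}
H=-\Delta+V,\qquad \dom(H)=H^2(\R^d),
\end{equation}
with a complex-valued potential
\begin{equation}\label{1.2}
V\in L^\infty(\R^d).
\end{equation}
The equation $iu_t=Hu$ is solved by the strongly continuous group $e^{-itH}$,
and $\Im V$ represents gain or loss. Two numbers are commonly used to
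measure the stability of this equation.

\begin{definition}\label{d1.1}
The spectral bound $s(H)$ and the growth bound $\omega(H)$ are
\begin{equation}\label{1.3}
s(H)=\sup\{\Im z\,|\,z\in\sigma(H)\},\qquad
\omega(H)=\inf_{t>0}\frac{\log\|e^{-itH}\|}{t}
=\lim_{t\to\infty}\frac{\log\|e^{-itH}\|}{t}.
\end{equation}
\end{definition}

One always has $s(H)\le\omega(H)\le\operatorname{ess\,sup}\Im V$. The equality
$\omega(H)=s(H)$ is known as the \emph{spectrum-determined growth condition},
or the linear stability principle. It is what allows one to infer stability
from the location of the spectrum. We ask whether it holds under
hypothesis \eqref{1.2} and, if it does not, what the spectrum still says about
the growth.

For real numbers $\alpha<\beta$, introduce the nondecreasing function
\begin{equation}\label{1.4}
\Phi(s)=s+\frac{\beta-\alpha}{\pi}\,
\sin\Big(\pi\,\frac{s-\alpha}{\beta-\alpha}\Big),\qquad s\in\R.
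\end{equation}
Our main result answers both questions in dimension one.

\begin{theorem}\label{t1.2}
Let $d=1$, $\alpha<\beta$, $s_0\in[-\infty,\infty)$, and $\omega_0\in\R$. There
exists $V\in L^\infty(\R)$ with
\begin{equation}\label{1.5}
\alpha\le\Im V\le\beta \ \text{ a.e.},\qquad s(H)=s_0,\qquad \omega(H)=\omega_0
\end{equation}
if and only if
\begin{equation}\label{1.6}
\alpha\le s_0\le\beta\quad\text{and}\quad s_0\le\omega_0\le\Phi(s_0).
\end{equation}
If \eqref{1.6} holds, $V$ can be chosen in $C^\infty(\R)\cap L^\infty(\R)$ and
such that $\sigma(H)=is_0+[0,\infty)$.
\end{theorem}

\begin{corollary}\label{c1.3}
For every $d\ge1$ there exists $V\in C^\infty(\R^d)\cap L^\infty(\R^d)$ with
\begin{equation}\label{1.7}
|\Im V|\le1,\qquad \sigma(H)=[0,\infty),\qquad
\|e^{-itH}\|\ge e^{2t/\pi},\quad t\ge0.
\end{equation}
For $d=1$, the constant $2/\pi$ cannot be increased.
\end{corollary}

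On the line, a discrepancy between the two bounds requires $\Im V$ to
oscillate ever more rapidly at infinity:

\begin{theorem}\label{t1.4}
Let $d=1$ and $V\in L^\infty(\R)$, and assume that
\begin{equation}\label{1.8}
\lim_{h\to0}\,\sup_{x\in\R}\int_x^{x+1}|\Im V(y+h)-\Im V(y)|\,dy=0.
\end{equation}
Then $\omega(H)=s(H)$.
\end{theorem}

Condition \eqref{1.8} holds if $\Im V$ is uniformly continuous, periodic, or
almost periodic in the sense of Stepanov, or if it tends to zero at infinity.
Nothing beyond boundedness is required of $\Re V$.

In higher dimensions both the restriction \eqref{1.6} and
Theorem~\ref{t1.4} break down. Let $C_b^\infty(\R^d)$ denote the smooth
functions which are bounded together with each of their derivatives.

\begin{theorem}\label{t1.5}
Let $d\ge2$, $\alpha<\beta$, and $\delta>0$. There exists
$V\in C_b^\infty(\R^d)$ with
\begin{equation}\label{1.9}
\alpha\le\Im V\le\beta,\qquad s(H)\le\alpha+\delta,\qquad
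\omega(H)\ge\beta-\delta.
\end{equation}
\end{theorem}

We now turn to earlier work. For abstract semigroups the growth bound may
exceed the spectral bound, as the examples of Hille and Phillips \cite{HP57}
and Zabczyk \cite{Za75} show (see also \cite{Da05}, \cite{EN00}). The problem is
therefore to decide the matter for concrete equations. Renardy \cite{Re94}
found a counterexample among first-order perturbations of the wave equation on
the two-torus, and Lebeau \cite{Le96} found one among damped wave equations on
surfaces. Equality is known for classes of hyperbolic systems on a bounded
interval \cite{NRL86}, for the damped string \cite{CZ94}, for bounded
perturbations of normal generators with suitably separated eigenvalues
\cite{Re93}, and for generic bounded perturbations in the abstract setting
\cite{Re96}. The results closest to ours are those of Kapitula and Sandstede
\cite{KS98} on the line and of Gesztesy, Jones, Latushkin, and Stanislavova
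\cite{GJLS00} in $\R^d$. They deduce the behavior of the group from the
spectrum for the matrix Schr\"odinger operators obtained by linearizing about
solitary waves, and they rely on the decay of the potential. As far as we know,
the question had not been decided for general bounded potentials, even for
$d=1$.

Several of our tools are borrowed. Near a Bragg resonance, a Schr\"odinger
operator reduces to a $2\times2$ problem, as is familiar from the theory of
Hill operators (see, e.g., \cite{DM06}). We use potentials $V=iw'-w^2$, for
which there is an exact reduction to the Zakharov--Shabat system \cite{ZS72};
this device is associated with Wadati \cite{Wa08}, and was used to produce real
spectra in \cite{TAA14}. The strongly chirped pulses without eigenvalues in
Lemma~\ref{l3.1} are those of Tovbis and Venakides \cite{TV00}. Potentials
assembled inductively from separated pieces appear in \cite{Pe78} and, for
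complex potentials, in \cite{Bo17}. The use of subharmonicity in
Lemma~\ref{l4.1} is in the spirit of \cite{CS83}. Finally, Theorem~\ref{t1.5}
combines Gasymov's one-sided potentials \cite{Ga80} with the classical fact
that a nonautonomous system may be unstable although all its frozen systems are
stable \cite{MY60}.

A few words on notation: $\|\cdot\|$ is the $L^2$-norm or the corresponding
operator norm, $\|\cdot\|_p$ is the $L^p$-norm, $\rho(\cdot)$ denotes the
resolvent set, and $\C_+=\{z\in\C\,|\,\Im z>0\}$. The letter $B$ always stands
for a positive number with $\|V\|_\infty\le B$.

\section{Semigroup and Scattering Theoretic Preliminaries}\label{s2}

Since $-\Delta\ge0$ is self-adjoint,
\begin{equation}\label{2.1}
z\in\rho(H)\ \text{ and }\ \|(H-z)^{-1}\|\le1\quad\text{if }\,
\dist(z,[0,\infty))\ge B+1.
\end{equation}
We use the theorem of Gearhart \cite{Ge78} and Pr\"uss \cite{Pr84} in the
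following form (cf.\ \cite[Theorem V.1.11]{EN00}).

\begin{theorem}\label{t2.1}
The number $\omega(H)$ is the infimum of all $\eta\in\R$ such that the
half-plane $\{\Im z\ge\eta\}$ lies in $\rho(H)$ and $(H-z)^{-1}$ is uniformly
bounded on it.
\end{theorem}

In particular, if $u_n\in\dom(H)$, $\|u_n\|=1$, and $z_n\in\C$, then
\begin{equation}\label{2.2}
\|(H-z_n)u_n\|\to0\quad\text{implies}\quad
\omega(H)\ge\liminf_{n\to\infty}\Im z_n.
\end{equation}

Suppose that $V$ depends only on the first $d'<d$ variables, and let $H'$ be the
corresponding operator in $L^2(\R^{d'})$. The Fourier transform in the other
variables turns $H$ into the direct integral of the operators $H'+|\xi|^2$.
Together with \eqref{2.1}, this gives
\begin{equation}\label{2.3}
\sigma(H)=\sigma(H')+[0,\infty),\qquad \|e^{-itH}\|=\|e^{-itH'}\|.
\end{equation}
Hence Corollary~\ref{c1.3} follows from Theorem~\ref{t1.2} with $\alpha=-1$,
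$\beta=1$, $s_0=0$, and it suffices to prove Theorem~\ref{t1.5} for $d=2$.

Next, let $q\in L^1(\R)$ and $k\in\ol{\C_+}$, and consider the focusing
Zakharov--Shabat system in the form
\begin{equation}\label{2.4}
u'=qv,\qquad v'=2ikv-\ol q\,u.
\end{equation}
It has a unique solution with $(u,v)\to(1,0)$ at $-\infty$, determined by
\[
u(x)=1+\int_{-\infty}^x q(y)v(y)\,dy,\qquad
v(x)=-\int_{-\infty}^x e^{2ik(x-y)}\,\ol{q(y)}\,u(y)\,dy .
\]
Put $a_q(k)=u(+\infty)$. Iteration yields
\begin{equation}\label{2.5}
a_q(k)=1+\sum_{n\ge1}(-1)^n\int_{x_1>y_1>\dots>x_n>y_n}\,
\prod_{l=1}^n q(x_l)\ol{q(y_l)}\,e^{2ik(x_l-y_l)}\,dx_l\,dy_l,
\end{equation}
where the $n$th term is bounded by $\|q\|_1^{2n}/(2n)!$. Thus $a_q$ is analytic
in $\C_+$, and bounded and continuous in $\ol{\C_+}$. By dominated convergence
and the Riemann--Lebesgue lemma, $a_q(k)\to1$ as $|k|\to\infty$ in
$\ol{\C_+}$. It also follows from \eqref{2.5} that $q\mapsto a_q$ is continuous
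from $L^1(\R)$ to $L^\infty(\C_+)$, that $a_q$ is unchanged by translations of
$q$, and that
\begin{equation}\label{2.6}
a_{e^{i\lambda\,\cdot}q}(k)=a_q(k+\lambda/2),\qquad
a_{L^{-1}q(\cdot/L)}(k)=a_q(Lk),\qquad \lambda\in\R,\ L>0.
\end{equation}

We call $q$ \emph{solitonless} if $a_q$ has no zeros in $\ol{\C_+}$. In that case
$\inf_{\ol{\C_+}}|a_q|>0$. Consequently, the solitonless functions form an open
subset of $L^1(\R)$.

\begin{lemma}\label{l2.2}
Let $w\in C_0^\infty(\R)$ be real-valued and suppose that $iw$ is solitonless.
Then $-d^2/dx^2+iw'-w^2$ has no eigenvalues in $\C\setminus[0,\infty)$.
\end{lemma}

\begin{proof}
The operator equals $-(d/dx+iw)(d/dx-iw)$. Let $\psi$ be an eigenfunction with
eigenvalue $k^2$, $k\in\C_+$, and put $\varphi=(\psi'-iw\psi)/(ik)$. Then
$\psi'=iw\psi+ik\varphi$ and $\varphi'=-iw\varphi+ik\psi$, so that
\[
u=e^{ikx}(\psi-\varphi)/2,\qquad v=e^{ikx}(\psi+\varphi)/2
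\]
solve \eqref{2.4} with $q=iw$. Near $-\infty$ we may normalize $\psi=e^{-ikx}$,
which gives $(u,v)=(1,0)$. Near $+\infty$, $\psi$ is a multiple of $e^{ikx}$,
which gives $u=0$. Hence $a_{iw}(k)=0$, a contradiction.
\end{proof}

\section{Solitonless Zakharov--Shabat Potentials}\label{s3}

This section provides the pieces from which the potential in
Theorem~\ref{t1.2} will be assembled. The first lemma is due to Tovbis and
Venakides \cite{TV00}. We include the computation in our normalization.

\begin{lemma}\label{l3.1}
Let $g\in\C$ and $\nu\in\R$ with $|\nu|\ge|g|$. Then
$P(x)=g(\cosh x)^{-1+2i\nu}$ is solitonless.
\end{lemma}

\begin{proof}
We may assume $g\ne0$. Eliminating $v$ from \eqref{2.4} gives
$u''=(P'/P+2ik)u'-|P|^2u$. In the variable $X=(1+\tanh x)/2$ this is the
hypergeometric equation
\[
X(1-X)u_{XX}+\big[\tfrac12+i\nu-ik-(1+2i\nu)X\big]u_X+|g|^2u=0.
\]
Put $\lambda=(\nu^2-|g|^2)^{1/2}\in\R$ and
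$u={}_2F_1(i\nu+i\lambda,\,i\nu-i\lambda;\,\tfrac12+i\nu-ik;\,X)$. As $X\to0$ one
has $u\to1$ and $v=u'/P=O(X^{1/2})$, so this is the solution defining $a_P$.
Gauss's formula for the value of ${}_2F_1$ at $X=1$ applies since
$\Re(\frac12-i\nu-ik)>0$, and it gives
\begin{equation}\label{3.1}
a_P(k)=\frac{\Gamma(\frac12-ik+i\nu)\,\Gamma(\frac12-ik-i\nu)}
{\Gamma(\frac12-ik+i\lambda)\,\Gamma(\frac12-ik-i\lambda)} .
\end{equation}
For $k\in\ol{\C_+}$ all four arguments have real part at least $1/2$, so
$a_P(k)\neq0$.
\end{proof}

The next two lemmas allow us to superpose solitonless functions, first in
frequency and then in space.

\begin{lemma}\label{l3.2}
Let $J\subset\Z$ be finite and nonempty, let $p_j\in L^1(\R)$, $j\in J$, and put
$Q_M(x)=\sum_{j\in J}p_j(x)e^{ijMx}$. Then
\begin{equation}\label{3.2}
\lim_{M\to\infty}\ \sup_{k\in\ol{\C_+}}\Big|a_{Q_M}(k)-
\prod_{j\in J}a_{p_j}(k+jM/2)\Big|=0.
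\end{equation}
\end{lemma}

\begin{proof}
Let $M_m\to\infty$ and $k_m\in\ol{\C_+}$. It suffices to show that the difference
in \eqref{3.2}, taken at $(M_m,k_m)$, tends to zero along a subsequence. We may
thus assume that $\Im k_m$ converges in $[0,\infty]$ and that one index
$j_0\in J$ minimizes $|k_m+jM_m/2|$ for all $m$. Then $|k_m+jM_m/2|\ge M_m/4$
for $j\ne j_0$.

Insert $Q_{M_m}$ into \eqref{2.5}. The $n$th term splits into finitely many
integrals, each with an integrand
\[
\prod_{l=1}^n p_{j_l}(x_l)\ol{p_{j_l'}(y_l)}\,
e^{i(2k_m+j_lM_m)x_l-i(2k_m+j_l'M_m)y_l}.
\]
Suppose that one of the indices $j_l,j_l'$ differs from $j_0$. Then the integral
tends to zero. If $\Im k_m\to\infty$, this follows by dominated convergence.
Otherwise it follows from the Riemann--Lebesgue lemma, since the integrand
without its oscillating factor converges in $L^1$ and one of the real
frequencies tends to infinity.

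The $n$th terms are bounded by $(\sum_j\|p_j\|_1)^{2n}/(2n)!$, uniformly in $m$.
Therefore $a_{Q_{M_m}}(k_m)-a_{p_{j_0}}(k_m+j_0M_m/2)\to0$. The factors with
$j\neq j_0$ in \eqref{3.2} tend to $1$.
\end{proof}

\begin{lemma}\label{l3.3}
Let $q_1,q_2\in C_0^\infty(\R)$ be solitonless, with the support of $q_1$ to
the left of that of $q_2$. If
\begin{equation}\label{3.3}
|a_{q_1}(k)|^2+|a_{q_2}(k)|^2>1,\qquad k\in\R,
\end{equation}
then $q_1+q_2$ is solitonless.
\end{lemma}

\begin{proof}
Fix $k\in\R$. The coefficient matrix of \eqref{2.4} is then skew-Hermitian, so
the transfer matrices across two adjacent intervals containing the respective
supports are unitary. Let $(a_{q_1},b)^{\top}$ be the first column of the first
one and $(a_{q_2},c)$ the first row of the second. Then
$a_{q_1+q_2}=a_{q_1}a_{q_2}+bc$ and, by \eqref{3.3},
\[
|bc|^2=(1-|a_{q_1}|^2)(1-|a_{q_2}|^2)<|a_{q_1}a_{q_2}|^2 .
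\]
The function $a_{q_1+q_2}/(a_{q_1}a_{q_2})-1$ is analytic in $\C_+$, continuous
in $\ol{\C_+}$, and tends to zero at infinity. Its modulus is less than $1$ on
$\R$, and hence in $\ol{\C_+}$ by the maximum principle.
\end{proof}

We now construct solitonless pieces which nevertheless carry approximate
eigenfunctions far from the real axis.

\begin{lemma}\label{l3.4}
Let $\alpha<0<\beta$, $\gamma=\Phi(0)$, and $0<\varepsilon<\gamma$. There exist
$c>0$ and, for all large $N$, real-valued $w_N\in C_0^\infty(\R)$ with the
following properties: \\
$(i)$ $\alpha\le w_N'\le\beta$, and $\|w_N\|_\infty\to0$ as $N\to\infty$. \\
$(ii)$ $|a_{iw_N}|\ge c$ in $\ol{\C_+}$, and $a_{iw_N}\to1$ uniformly on compact
subsets of $\R$ as $N\to\infty$. \\
$(iii)$ There are $u_N\in C_0^\infty(\R)\setminus\{0\}$ and $z_N\in\C$ with
$\Im z_N>\gamma-\varepsilon$ and
\begin{equation}\label{3.4}
\|-u_N''+(iw_N'-w_N^2-z_N)u_N\|\le\varepsilon\|u_N\|.
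\end{equation}
\end{lemma}

\begin{proof}
Put $\vartheta=-\alpha/(\beta-\alpha)$. Consider the $2\pi$-periodic function
which equals $\beta$ for $|\theta|<\pi\vartheta$ and $\alpha$ elsewhere on
$[-\pi,\pi]$. It is even, has mean zero, and its first Fourier coefficient is
$(\beta-\alpha)\sin(\pi\vartheta)/\pi=\gamma$. Multiplying one of its Fej\'er
means by a number slightly less than $1$, we obtain a real, even trigonometric
polynomial
\[
f(\theta)=\sum_{j\in J}f_je^{ij\theta},\qquad 0\notin J,\qquad
\alpha<f<\beta,\qquad f_1=f_{-1}>\gamma-\varepsilon .
\]
Let $F(\theta)=\sum_{j\in J}f_je^{ij\theta}/(ij)$ be its real periodic primitive,
and let $\mu=\max_j|f_j|$. Fix $\chi\in C_0^\infty((-2,2))$ with $0\le\chi\le1$
and $\chi=1$ on $[-1,1]$. We choose three large parameters $\ell$, $L$, $R$, in
this order, and set
\[
S(\tau)=2\mu L\log\cosh(\tau/L),\qquad
A(\tau)=\frac{\chi(\tau/R)}{\cosh(\tau/L)},\qquad
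p_j=\frac{f_j}{j}\,Ae^{ijS}.
\]
First, take $\ell$ with $\|\chi'\|_\infty/\ell<\varepsilon/4$. Since
$0\le S(\tau)\le\mu\tau^2/L$, we can next take $L$ so large that, for every
$R\ge2\ell$,
\begin{equation}\label{3.5}
\sup_{|\tau|\le2\ell,\ \theta\in\R}
|A(\tau)f(\theta+S(\tau))-f(\theta)|<\varepsilon/4 .
\end{equation}
As $R\to\infty$, $p_j$ converges in $L^1(\R)$ to $L^{-1}P(\cdot/L)$, where $P$ is
as in Lemma~\ref{l3.1} with $g=Lf_j/j$ and $\nu=j\mu L$. Here $|\nu|\ge|g|$, so
we can fix $R\ge2\ell$ such that all $p_j$, $j\in J$, are solitonless. Now define
\begin{equation}\label{3.6}
w_N(x)=N^{-1}A(x/N)\,F\big(Nx+S(x/N)\big).
\end{equation}

Uniformly in $x$, one has $w_N=O(N^{-1})$ and
\begin{equation}\label{3.7}
w_N'(x)=A(x/N)\,f\big(Nx+S(x/N)\big)+O(N^{-2}).
\end{equation}
The first term takes values in a fixed compact subset of $(\alpha,\beta)$. This
proves $(i)$.

In the notation of Lemma~\ref{l3.2}, $iw_N(x)=N^{-1}Q_{N^2}(x/N)$. By
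\eqref{2.6} and \eqref{3.2},
\[
a_{iw_N}(k)=\prod_{j\in J}a_{p_j}(Nk+jN^2/2)+o(1),
\]
uniformly in $k\in\ol{\C_+}$. Since each $|a_{p_j}|$ is bounded away from zero
and $0\notin J$, this proves $(ii)$.

To prove $(iii)$, note that $(f(\theta)-f_1)\cos(\theta/2)$ does not contain the
harmonics $e^{\pm i\theta/2}$. Hence there is a $4\pi$-periodic trigonometric
polynomial $r$ with $r''+r/4=i(f-f_1)\cos(\theta/2)$. Put
\[
z_N=N^2/4+if_1,\qquad \psi_N(x)=\cos(Nx/2)+N^{-2}r(Nx),\qquad
u_N(x)=\chi(x/(\ell N))\psi_N(x).
\]
Then $-\psi_N''+(if(Nx)-z_N)\psi_N=O(N^{-2})$ uniformly in $x$. Moreover,
$|\psi_N|\le1+o(1)$ and $|\psi_N'|\le N/2+o(1)$. By \eqref{3.5} and \eqref{3.7},
the function on the left-hand side of \eqref{3.4} is pointwise bounded by
$\|\chi'\|_\infty/\ell+\varepsilon/4+o(1)$, and it vanishes for $|x|>2\ell N$.
Since $\|u_N\|^2\ge\ell N(1+o(1))$, \eqref{3.4} holds for large $N$.
\end{proof}

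\section{The Proof of Theorems \ref{t1.2} and \ref{t1.4}}\label{s4}

In this section $d=1$. We write $b=\Im V$ and, for bounded intervals $I$,
\begin{equation}\label{4.1}
m_I=\frac1{|I|}\int_I b(x)\,dx,\qquad
m^+=\limsup_{\ell\to\infty}\ \sup_{|I|=\ell}m_I .
\end{equation}
The necessity part rests on two lemmas. The first shows that the spectrum
detects the upper mean $m^+$.

\begin{lemma}\label{l4.1}
For every $V\in L^\infty(\R)$ one has $s(H)\ge m^+$.
\end{lemma}

\begin{proof}
Let $R_0=(-d^2/dx^2+1)^{-1}$ and $U=V-1-z$. The identity
\[
(H-z)^{-1}=R_0-R_0UR_0+R_0U(H-z)^{-1}UR_0
\]
shows that the Green's function $G(z,x,x')$ is analytic in $z\in\rho(H)$. It also
shows that $G$ is bounded, uniformly in $x,x'$, for $z$ in compact subsets of
$\rho(H)$.

We first compute $G$ for $\eta=\Im z\ge4B$. Write $z=k^2$ with $\Re k,\Im k>0$, so
that $2|k|\Im k\ge\eta$. The map
\[
r\mapsto\frac1{2ik}\int_x^\infty e^{2ik(y-x)}V(y)(1+r(y))^2\,dy
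\]
is a contraction of the ball $\|r\|_\infty\le1/2$. Its fixed point $r_+$ obeys
$\|r_+\|_\infty\le2B/\eta$ and $r_+'=-2ikr_+-V(1+r_+)^2/(2ik)$. A direct
calculation shows that
\[
\psi_+(x)=(1+r_+(x))\exp\bigg(\int_0^x\Big[ik+\frac{V(1+r_+)}{2ik}\Big]dy\bigg)
\]
satisfies $\psi_+'/\psi_+=ik(1-r_+)/(1+r_+)$ and $-\psi_+''+V\psi_+=z\psi_+$. It
decays exponentially at $+\infty$, since $\Im k\ge2B/|k|$. By reflection there is
a solution $\psi_-$, decaying at $-\infty$, with
$\psi_-'/\psi_-=-ik(1-r_-)/(1+r_-)$ and $\|r_-\|_\infty\le1/2$. For $x<x'$ it
follows that
\[
G(z,x,x')=-\frac{(1+r_+(x))(1+r_-(x))}{2ik\,(1-r_+(x)r_-(x))}\,
\frac{\psi_+(x')}{\psi_+(x)} .
\]
Thus, if $V_I$ denotes the mean of $V$ over $I=[x,x']$,
\begin{equation}\label{4.2}
\bigg|\frac{\log|G(z,x,x')|}{|I|}+\Im k-\Im\frac{V_I}{2k}\bigg|
\le\frac{B^2}{\eta|k|}+\frac{C+|\log|k||}{|I|},
\end{equation}
with an absolute constant $C$.

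Choose $I_n=[x_n,x_n']$ with $|I_n|\to\infty$ and $m_{I_n}\to m^+$. Let
$\eta_0>s(H)$ be real. For $E>0$, the function
\[
F_{n,E}(\zeta)=2E^{1/2}|I_n|^{-1}\log|G(E+\zeta,x_n,x_n')|
\]
is subharmonic in a neighborhood of $\{\Im\zeta\ge\eta_0\}$. Its upper limit as
$n\to\infty$ is at most $0$, uniformly on compact subsets of this half-plane.
If in addition $\Im\zeta\ge4B$, then \eqref{4.2} gives
\begin{equation}\label{4.3}
|F_{n,E}(\zeta)+\Im\zeta-m^+|\le2B^2/\Im\zeta+o(1),
\end{equation}
uniformly on compact sets, when first $n\to\infty$ and then $E\to\infty$.

Let $\max(\eta_0,4B)<\eta_1<\eta_2$. Denote by $h$ the harmonic measure, at
$i\eta_1$, of the upper side of the rectangle $|\Re\zeta|<R$,
$\eta_0<\Im\zeta<\eta_2$. We bound $F_{n,E}(i\eta_1)$ by the integral of
$F_{n,E}$ against harmonic measure, and let $n\to\infty$ and then $E\to\infty$.
By \eqref{4.3},
\[
m^+-\eta_1-2B^2/\eta_1\le h\,\big(m^+-\eta_2+2B^2/\eta_2\big).
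\]
As $R\to\infty$, $h\to(\eta_1-\eta_0)/(\eta_2-\eta_0)$. Letting next
$\eta_2\to\infty$, we obtain $m^+-2B^2/\eta_1\le\eta_0$. Finally, let
$\eta_1\to\infty$. Since $\eta_0>s(H)$ was arbitrary, the lemma follows.
\end{proof}

The second lemma limits the amplification which is possible at high energies.

\begin{lemma}\label{l4.2}
Assume $\alpha\le b\le\beta$. Let $z_n=k_n^2+i\eta_n$, where $k_n\to+\infty$ and
$\eta_n\to\eta\in\R$. Suppose that $\|(H-z_n)u_n\|\to0$ for some $u_n\in\dom(H)$
with $\|u_n\|=1$. Then $\eta\le\Phi(m^+)$. If \eqref{1.8} holds, then
$\eta\le m^+$.
\end{lemma}

\begin{proof}
We drop the index $n$ from $u_n$ and $k_n$. Write $u=A_+e^{ikx}+A_-e^{-ikx}$,
where $A_\pm=e^{\mp ikx}(u\pm u'/(ik))/2$. Then
\[
\|A_\pm'\|=\|u''+k^2u\|/(2k)=O(1/k).
\]
Given $\varepsilon>0$, choose $\ell_0$ such that $m_I\le m^++\varepsilon$ whenever
$|I|\ge\ell_0$. For large $k$, partition $\R$ into intervals $I$ whose common
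length lies in $[\ell_0,\ell_0+1]$ and is an integer multiple of $\pi/k$. Define
$\tilde u$ by replacing $A_\pm$ on each $I$ by its mean $A_{\pm,I}$. By
Poincar\'e's inequality, $\|u-\tilde u\|=O(1/k)$.

Put $c_I=|I|^{-1}\int_Ib(x)e^{2ikx}dx$. Since $\int_Ie^{2ikx}dx=0$, we have
$\int_I|\tilde u|^2=|I|(|A_{+,I}|^2+|A_{-,I}|^2)$ and
\[
\int_Ib|\tilde u|^2=m_I\int_I|\tilde u|^2
+2|I|\Re\big(A_{+,I}\ol{A_{-,I}}\,c_I\big)
\le(m_I+|c_I|)\int_I|\tilde u|^2 .
\]
Taking the imaginary part of $\int\ol u\,(H-z_n)u$ therefore yields
\begin{equation}\label{4.4}
\eta_n=\int_\R b|u|^2+o(1)\le\sup_I\,(m_I+|c_I|)+o(1).
\end{equation}

To estimate $c_I$, put $\vartheta=(m_I-\alpha)/(\beta-\alpha)\in[0,1]$. For a
suitable phase $\theta_0$, $|c_I|$ is the mean of $(b-\alpha)\cos(2kx-\theta_0)$
over $I$. We have
\[
(b-\alpha)\big(\cos(2kx-\theta_0)-\cos\pi\vartheta\big)
\le(\beta-\alpha)\big(\cos(2kx-\theta_0)-\cos\pi\vartheta\big)_+ .
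\]
Taking means over $I$ gives
\[
|c_I|-(\beta-\alpha)\vartheta\cos\pi\vartheta
\le(\beta-\alpha)\big(\pi^{-1}\sin\pi\vartheta-\vartheta\cos\pi\vartheta\big).
\]
Hence $m_I+|c_I|\le\Phi(m_I)\le\Phi(m^++\varepsilon)$, and the first assertion
follows from \eqref{4.4}.

Finally, with $h=\pi/(2k)$,
\[
2|I|\,c_I=\int_I\big(b(x)-b(x+h)\big)e^{2ikx}dx+O(1/k).
\]
Under \eqref{1.8} this implies $\sup_I|c_I|\to0$, and \eqref{4.4} gives
$\eta\le m^++\varepsilon$.
\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{t1.2}, and of Theorem \ref{t1.4}]
Assume $\alpha\le b\le\beta$. By Lemma~\ref{l4.1},
$\alpha\le m^+\le s(H)\le\omega(H)\le\beta$. In particular, $s(H)\le\Phi(s(H))$,
so there is nothing more to prove if $\omega(H)=s(H)$.

Otherwise, let $s(H)<\eta_0<\omega(H)$. By Theorem~\ref{t2.1}, the resolvent is
unbounded on $\{\Im z\ge\eta_0\}$. It is bounded on compact subsets of this
half-plane, and on the set in \eqref{2.1}. Hence there are sequences as in
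Lemma~\ref{l4.2} with $\eta\ge\eta_0$. We conclude that
$\eta_0\le\Phi(m^+)\le\Phi(s(H))$, and so $\omega(H)\le\Phi(s(H))$. Under
\eqref{1.8} we would get $\eta_0\le m^+\le s(H)$, which is impossible.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{t1.2}]
We first treat the case $\alpha<0<\beta$, $s_0=0$, $\omega_0=\gamma=\Phi(0)$. Fix
a sequence $\varepsilon_n\to0$ in $(0,\gamma)$. Starting from $W_0=0$, we construct
real-valued $W_n\in C_0^\infty(\R)$ such that $iW_n$ is solitonless.

Suppose that $W_{n-1}$ has been constructed, and let
$c'=\inf_\R|a_{iW_{n-1}}|>0$. Apply Lemma~\ref{l3.4} with
$\varepsilon=\varepsilon_n$, obtaining $c$ and $w_N$. Choose $k_0$ such that
$|a_{iW_{n-1}}(k)|^2>1-c^2$ for real $|k|\ge k_0$. Then choose $N$ so large that
$\|w_N\|_\infty\le\varepsilon_n$ and $|a_{iw_N}(k)|^2>1-(c')^2$ on $[-k_0,k_0]$.
It follows that
\[
|a_{iW_{n-1}}(k)|^2+|a_{iw_N}(k)|^2>1,\qquad k\in\R.
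\]
Translate $w_N$ and $u_N$ by the same amount, so that their supports lie in a
compact interval contained in $(n,\infty)$ and strictly to the right of all
intervals used before. Let $W_n$ be the sum of $W_{n-1}$ and the translate of
$w_N$. By Lemma~\ref{l3.3}, $iW_n$ is solitonless.

The sequence $W_n$ converges uniformly to a smooth function $w$. Define
\begin{equation}\label{4.5}
V=iw'-w^2,\qquad V_n=iW_n'-W_n^2 .
\end{equation}
Then $V$ is smooth and bounded, and $\alpha\le\Im V\le\beta$. By \eqref{2.2} and
\eqref{3.4}, $\omega(H)\ge\gamma$. Since $V$ vanishes on $(-\infty,0)$, cut-off
plane waves show that $[0,\infty)\subset\sigma(H)$.

To prove the reverse inclusion, let $\Omega=\C\setminus[0,\infty)$ and consider
the analytic families of operators
\[
K(z)=(-d^2/dx^2-z)^{-1}V,\qquad K_n(z)=(-d^2/dx^2-z)^{-1}V_n,\qquad z\in\Omega,
\]
in $H^1(\R)$. Each $K_n(z)$ is compact, and $1+K_n(z)$ is invertible by
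Lemma~\ref{l2.2} and the Fredholm alternative. With $r_n=w-W_n$ one has
$V-V_n=ir_n'-r_n^2$. Integration by parts shows that the norm of $V-V_n$ as an
operator from $H^1(\R)$ to $H^{-1}(\R)$ is at most
$2\|r_n\|_\infty+\|r_n\|_\infty^2$. Thus $K_n(z)\to K(z)$ in norm, locally
uniformly in $\Omega$, and $K(z)$ is compact.

Since $\|K(z)\|\to0$ as $z\to-\infty$, the analytic Fredholm theorem shows that
$1+K(z)$ is invertible outside a discrete subset of $\Omega$. Given
$z_0\in\Omega$, choose a closed disk in $\Omega$, centered at $z_0$, whose boundary
avoids this subset. For large $n$, the operators $(1+K_n(z))^{-1}$ are uniformly
bounded on the boundary. By the maximum principle they are uniformly bounded at
$z_0$. Hence $1+K(z_0)$ is invertible. For $f\in L^2(\R)$, the function
$(1+K(z_0))^{-1}(-d^2/dx^2-z_0)^{-1}f$ then lies in $H^2(\R)$ and is the unique
solution of $(H-z_0)u=f$.

We have shown that $\sigma(H)=[0,\infty)$. The necessity part now gives
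$\omega(H)\le\gamma$, so $\omega(H)=\gamma$.

Next, let $s_0,\omega_0$ be any numbers satisfying \eqref{1.6}. If $\omega_0=s_0$,
take $V=is_0$. Otherwise $\alpha<s_0<\beta$. Apply the preceding construction to
the interval $[\alpha-s_0,\beta-s_0]$. It gives a potential $\widetilde V$ with
spectrum $[0,\infty)$ and growth bound $\gamma=\Phi(s_0)-s_0$. Put
\[
V(x)=is_0+\lambda^2\widetilde V(\lambda x),\qquad
\lambda^2=(\omega_0-s_0)/\gamma\in(0,1].
\]
Then $\alpha\le\Im V\le\beta$, and $H$ is unitarily equivalent to
$is_0+\lambda^2(-d^2/dx^2+\widetilde V)$. This completes the proof.
\end{proof}

\section{The Proof of Theorem \ref{t1.5}}\label{s5}

We work in $\R^2$, with coordinates $(x,y)$. We may assume that $\delta$ is small,
replace it by $2\delta$, and add a constant to $V$. It therefore suffices to find,
for $\beta>2\delta>0$ and $\beta_0=\beta-\delta$, a potential
$V\in C_b^\infty(\R^2)$ with
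\begin{equation}\label{5.1}
-\delta\le\Im V\le\beta,\qquad \sigma(H)\subset\{\Im z<\delta\},\qquad
\omega(H)\ge\beta_0 .
\end{equation}

Choose a real trigonometric polynomial $r$ with mean zero such that $r^2$ has mean
$\beta_0$ and $r^2<\beta_0+\delta$. A suitable multiple of a high-order Fej\'er
mean of $\operatorname{sgn}(\sin y)$ will do. Then $f=\beta_0-r^2$ has mean zero
and $-\delta<f<\beta$. For $R>0$ put
\[
W(y)=if(y/R)-e^{-i\pi/4}R^{-1}r'(y/R),\qquad
\psi(y)=\exp\bigg(-e^{-i\pi/4}\int_0^yr(t/R)\,dt\bigg).
\]
The function $\psi$ is periodic, has no zeros, and satisfies
\begin{equation}\label{5.2}
-\psi''+W\psi=i\beta_0\psi .
\end{equation}
Since $W$ has mean zero, $W=W_++W_-$, where $W_+$ contains only positive and $W_-$
only negative frequencies. As $f$ is real, $2\Im W_\pm(y)=f(y/R)+O(1/R)$. We can
therefore fix $R$ and $\kappa>2$ such that
\[
-\delta\le\lambda\Im W_\pm\le\beta,\qquad 0\le\lambda\le\kappa .
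\]
Fix a smooth $1$-periodic function $p$ with mean $1$, $0\le p\le\kappa$, and
$p(t)p(t+\frac12)=0$ for all $t$. For $0<\varepsilon\le1$ define
\begin{equation}\label{5.3}
V(x,y)=p(\theta(x))W_+(y)+p\big(\theta(x)+\tfrac12\big)W_-(y),\qquad
\theta(x)=\varepsilon\log^2(2+x^2).
\end{equation}
Then $V\in C_b^\infty(\R^2)$ is even in $x$. For each $x$, the function
$V(x,\cdot)$ has the form $\lambda W_+$ or $\lambda W_-$ with
$0\le\lambda\le\kappa$, so $-\delta\le\Im V\le\beta$. Moreover,
\begin{equation}\label{5.4}
|V|\le B,\qquad |\partial_xV(x,y)|\le C\varepsilon\,\frac{\log(2+|x|)}{2+|x|}.
\end{equation}
Here, and until the spectral assertion in \eqref{5.1} has been proved, constants
are independent of $\varepsilon$ and $z$ unless indicated otherwise.

We begin with the operators obtained by freezing $x$ in the potential.

\begin{lemma}\label{l5.1}
There is $C_0\ge1$ such that, for $x_0\in\R$ and $\Im\zeta\ge\delta$, the operator
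$-\Delta+V(x_0,y)-\zeta$ in $L^2(\R^2)$ has an inverse of norm at most $C_0$.
\end{lemma}

\begin{proof}
After a Fourier transform in $x$, it suffices to treat
$-d^2/dy^2+\lambda W_\pm-\zeta$ in $L^2(\R)$. Consider
$W_+=\sum_{j\ge1}c_je^{ijy/R}$, the case of $W_-$ being symmetric. Let
$R_\zeta=(-d^2/dy^2-\zeta)^{-1}$. The operator $R_\zeta(\lambda W_+R_\zeta)^n$ is
a linear combination, with coefficients of total modulus at most
$(\kappa\sum_j|c_j|)^n$, of operators which are products of a modulation and a
Fourier multiplier
\[
\prod_{l=0}^n\big((\xi+\xi_l)^2-\zeta\big)^{-1},\qquad \xi_{l+1}-\xi_l\ge1/R .
\]
Put $Y=\delta+2\kappa\sum_j|c_j|$. The set of real $\xi$ with
$|\xi^2-\Re\zeta|\le Y$ is covered by two intervals of length $(2Y)^{1/2}$. Hence
all but at most $n_0=2R(2Y)^{1/2}+2$ of the factors have modulus at most $1/Y$,
and every factor has modulus at most $1/\delta$. It follows that
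\[
\|R_\zeta(\lambda W_+R_\zeta)^n\|\le2^{-n}Y^{-1}(Y/\delta)^{n_0}.
\]
Thus the Neumann series for the inverse converges, with a uniform bound.
\end{proof}

\begin{lemma}\label{l5.2}
There is $\ell_0\ge1$ with the following property. Let $K\ge1$ and
$\Im z\ge\delta$, and let $g=g(x)\ge0$ be bounded and continuous. Suppose that
each interval $I$ of length $\ell_0K$ satisfies one of the conditions \\
$(a)$ $|V(x,y)-V(x',y)|+|g(x)-g(x')|\le1/(2C_0)$ for $x,x'\in I$, $y\in\R$, \\
$(b)$ $g\ge B+1$ on $I$. \\
Then, for all $v\in H^2(\R^2)$ with $\|\partial_xv\|\le2K\|v\|$,
\begin{equation}\label{5.5}
\|v\|\le4C_0\|(H-ig-z)v\|.
\end{equation}
\end{lemma}

\begin{proof}
Put $T=H-ig-z$. If $u\in H^2(\R^2)$ is supported in $I\times\R$, then
$\|u\|\le2C_0\|Tu\|$. In case $(a)$ this follows from Lemma~\ref{l5.1} with
$x_0\in I$ and $\zeta=z+ig(x_0)$. In case $(b)$ it follows from
$\Im\int\ol u\,Tu\le-\|u\|^2$.

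Fix a real $\chi\in C_0^\infty((0,1))$ with $\|\chi\|=1$. Put $\ell=\ell_0K$ and
$\chi_t(x)=\ell^{-1/2}\chi((x-t)/\ell)$, so that $\int_\R\chi_t(x)^2dt=1$. We apply
the preceding estimate to $u=\chi_tv$, use
$T\chi_tv=\chi_tTv-2\chi_t'\partial_xv-\chi_t''v$, and take the $L^2$-norm in $t$.
This gives
\[
\|v\|\le2C_0\|Tv\|+2C_0\big(4\|\chi'\|\ell_0^{-1}+\|\chi''\|\ell_0^{-2}\big)\|v\|,
\]
which implies \eqref{5.5} for large $\ell_0$.
\end{proof}

By the \emph{$x$-frequencies} of a function we mean the support, in the variable
dual to $x$, of its Fourier transform.

\begin{lemma}\label{l5.3}
There are an integer $j_0\ge2$ and $\varepsilon_0>0$ such that the following holds
for $\varepsilon\le\varepsilon_0$, $\Im z\ge\delta$, and $u\in H^2(\R^2)$: \\
$(i)$ If the $x$-frequencies of $u$ lie in $[(j-1)^2,(j+1)^2]$ or in its mirror
image, $j\ge j_0$, then $\|u\|\le8C_0j^{1/4}\|(H-z)u\|$. \\
$(ii)$ If they lie in $[-j_0^2,j_0^2]$, then $\|u\|\le4C_0\|(H-z)u\|$.
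\end{lemma}

\begin{proof}
Since $V$ is even in $x$, it suffices in $(i)$ to consider positive frequencies.
Fix $\chi\in C_0^\infty((-3,3))$ with $0\le\chi\le1$ and $\chi=1$ on $[-2,2]$.
Put
\[
K=j^2,\quad X=\frac{K\log K}{24(B+1)},\quad g(x)=(B+1)\chi(x/X),\quad
\Lambda(x)=\frac1{2K}\int_{-\infty}^xg(t)\,dt.
\]
Then $1\le e^{\Lambda}\le K^{1/8}=j^{1/4}$, so $v=e^{-\Lambda}u$ satisfies
$\|u\|\le j^{1/4}\|v\|$. Since $\|(\partial_x-iK)u\|\le3j\|u\|$ and
$\Lambda'=O(1/K)$, we obtain for large $j$
\[
\|(\partial_x-iK)v\|\le4j^{5/4}\|v\|,\qquad \|\partial_xv\|\le2K\|v\|.
\]
Furthermore,
\[
e^{-\Lambda}(H-z)u=(H-ig-z)v-2\Lambda'(\partial_x-iK)v
-\big(\Lambda''+(\Lambda')^2\big)v,
\]
and the last two terms have norm $O(j^{-3/4})\|v\|$.

Choose $j_0$ so large that, for $j\ge j_0$, these estimates hold, the sum of the
last two terms has norm at most $\|v\|/(8C_0)$, and
\[
\ell_0K\le X,\qquad \ell_0K\|g'\|_\infty\le1/(4C_0).
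\]
This choice does not depend on $\varepsilon$. An interval of length $\ell_0K$
which meets $[-X,X]$ satisfies condition $(b)$ of Lemma~\ref{l5.2}. On any other
such interval, \eqref{5.4} gives $|\partial_xV|\le C\varepsilon/K$, so that $(a)$
holds if $\varepsilon_0$ is small, independently of $j$. Now \eqref{5.5} yields
$\|v\|\le4C_0\|(H-z)u\|+\|v\|/2$, which proves $(i)$.

For $(ii)$, apply Lemma~\ref{l5.2} to $u$ with $g=0$ and $K=j_0^2$. By
\eqref{5.4}, condition $(a)$ holds on all intervals once $\varepsilon_0$ is small
enough.
\end{proof}

\begin{proof}[Proof of the spectral assertion in \eqref{5.1}]
Choose $0\le\varrho\in C_0^\infty((-1,1))$ with $\sum_{j\in\Z}\varrho(t-j)^2=1$.
For $j\ge j_0$, put $\chi_j(\xi)=\varrho(\xi^{1/2}-j)$ if $\xi>0$ and
$\chi_j(\xi)=0$ otherwise, and put $\chi_{-j}(\xi)=\chi_j(-\xi)$. Let
$\chi_0(\xi)=1$ for $|\xi|\le(j_0-1)^2$ and
$\chi_0(\xi)=\varrho(|\xi|^{1/2}-j_0+1)$ otherwise. These functions are smooth and
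their squares sum to $1$. Let $P_j=\chi_j(-i\partial_x)$ and
$\langle j\rangle=1+|j|$.

The support of $\chi_j$ has length $O(\langle j\rangle)$, and its $m$th derivative
is $O(\langle j\rangle^{-m})$. Hence the convolution kernel of $P_j$ is bounded by
$C\langle j\rangle(1+\langle j\rangle|x|)^{-3}$, and \eqref{5.4} implies
\begin{equation}\label{5.6}
\|[H,P_j]\|=\|[V,P_j]\|\le C\varepsilon/\langle j\rangle .
\end{equation}

Fix $z$ with $\Im z\ge\delta$, and let $u\in H^2(\R^2)$. By Lemma~\ref{l5.3},
\[
\|P_ju\|\le C_j(z)\|(H-z)P_ju\|,\qquad C_j(z)\le8C_0\langle j\rangle^{1/4}.
\]
If $|j|\ge j_0$ and $(|j|-1)^4\ge B+|z|+1$, we may take $C_j(z)=1$, as one sees
from the real part of the quadratic form. Thus $C(z)=\sup_jC_j(z)$ is finite.
Taking the $\ell^2$-norm in $j$ and using \eqref{5.6}, we obtain
\[
\|u\|\le C(z)\|(H-z)u\|
+C\varepsilon\bigg(\sum_{j\in\Z}\langle j\rangle^{-3/2}\bigg)^{1/2}\|u\| .
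\]
We now fix $\varepsilon\le\varepsilon_0$, independently of $z$, so that the last
term is at most $\|u\|/2$. Then $H-z$ is bounded below. So is its adjoint, which
is obtained from $H-z$ by complex conjugation. Hence $z\in\rho(H)$.
\end{proof}

\begin{proof}[Proof of the growth assertion in \eqref{5.1}]
Constants may now depend on $\varepsilon$. Since $p$ has mean $1$, there is a
smooth function $v_1(t,y)$, periodic in both variables, with
\[
i\partial_tv_1(t,y)=\big[(p(t)-1)W_+(y)+\big(p(t+\tfrac12)-1\big)W_-(y)\big]\psi(y).
\]
By \eqref{5.2} and \eqref{5.3},
\begin{equation}\label{5.7}
(-\partial_y^2+V-i\beta_0)\psi=i(\partial_tv_1)(\theta(x),y).
\end{equation}
Let $T\to\infty$ and put $K=e^{T^2}$. On the interval $KT\le x\le2KT$, the
derivative $\theta'$ is comparable to $T/K$, and $\theta''=O(K^{-2})$. Hence
$\mu=1/(2K\theta')$ satisfies
\[
\mu=O(T^{-1}),\qquad \mu'=O(K^{-1}T^{-2}),\qquad \mu''=O(K^{-2}T^{-3})
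\]
there. Put $v(x,y)=\psi(y)+\mu(x)v_1(\theta(x),y)$. Then
$-2iK\partial_xv=-i(\partial_tv_1)(\theta(x),y)+O(T^{-2})$ and
$\partial_x^2v=O(TK^{-2})$. Combining this with \eqref{5.7} gives, uniformly for
$x$ in this interval and $y\in\R$,
\[
e^{-iKx}(-\Delta+V-K^2-i\beta_0)(e^{iKx}v)
=(-2iK\partial_x-\partial_x^2-\partial_y^2+V-i\beta_0)v=O(1/T).
\]

Fix $\chi\in C_0^\infty((1,2))\setminus\{0\}$ and let
$u_T=\chi(x/(KT))\chi(y/T)e^{iKx}v$. Since $v$ and $\nabla v$ are bounded,
derivatives of the cutoffs also contribute $O(1/T)$. Thus
$(H-K^2-i\beta_0)u_T$ is $O(1/T)$ pointwise and is supported in a rectangle of
area $KT^2$. On the other hand, $|v|$ is bounded away from zero for large $T$, so
$\|u_T\|^2\ge cKT^2$ with $c>0$. By \eqref{2.2}, $\omega(H)\ge\beta_0$. This
completes the proof of Theorem~\ref{t1.5}.
\end{proof}

\section{Some Further Remarks}\label{s6}

\begin{remark}\label{r6.1}
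For the operator in Corollary~\ref{c1.3} and $t>0$, the set $e^{-it\sigma(H)}$ is
the unit circle, while the spectral radius of $e^{-itH}$ is at least
$e^{2t/\pi}$. Thus the spectral mapping theorem fails, even in its weak form with
closures. Replacing $V$ by $V-i\eta$, $0<\eta<2/\pi$, gives an operator whose
spectrum lies strictly inside the stable half-plane, although by the uniform
boundedness principle some solutions of $iu_t=Hu$ are unbounded as
$t\to+\infty$.
\end{remark}

\begin{remark}\label{r6.2}
Consider a damped Schr\"odinger equation on the line, with $-1\le\Im V\le0$ and
spectral gap $\lambda=-s(H)$. By Theorem~\ref{t1.2}, its exponential decay rate
satisfies
\begin{equation}\label{6.1}
\lambda-\frac{\sin(\pi\lambda)}{\pi}\le-\omega(H)\le\lambda ,
\end{equation}
and for each $\lambda\in[0,1]$ every value in this range occurs. A spectral gap
therefore guarantees exponential decay, but for small $\lambda$ the guaranteed
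rate is only of order $\lambda^3$.
\end{remark}

\begin{remark}\label{r6.3}
The real part $-w^2$ of the potential \eqref{4.5} tends to zero at infinity, and
it is needed for the factorization in Lemma~\ref{l2.2}. We have not determined
whether the endpoint $\omega_0=\Phi(s_0)$ in \eqref{1.6} is attained by a purely
imaginary potential. Nor have we determined whether the spectrum in
Theorem~\ref{t1.5} can be made exactly a half-line.
\end{remark}

\end{document}
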